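\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}

\title[Balanced generalized lower bound inequality]{A short proof of the balanced\\ generalized lower bound inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juhnke-Kubitzke and Murai deduced from the Hard Lefschetz theorem that the ratios $h_i/\binom di$ of a balanced simplicial $d$-polytope weakly increase up to the middle. We give a short proof that invokes no Lefschetz theorem. We group some of the colors in pairs and work in characteristic $2$, where the inequality follows from expanding a product of linear factors. The only results we import are textbook facts on Stanley--Reisner rings of spheres. The proof applies to all balanced homology spheres over $\FF_2$, and it also gives the inequalities for rank-selected subcomplexes.
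\end{abstract}

\maketitle

\section{Introduction}

Lower bounds for the face numbers of simplicial polytopes are usually obtained from Lefschetz theorems. This paper shows that for balanced polytopes a direct computation is enough.

We begin with the statement. If a $(d-1)$-dimensional simplicial complex $\Delta$ has $f_i$ faces of dimension $i$, its {\em $h$-numbers} are given by
$$\sum_{i=0}^d h_i(\Delta)z^i=\sum_{i=0}^d f_{i-1}z^i(1-z)^{d-i}.$$
McMullen and Walkup \cite{MW} conjectured, and Stanley \cite{St1} proved, that $h_0\le h_1\le\dots\le h_{\lfloor d/2\rfloor}$ when $\Delta$ is the boundary of a simplicial polytope. The complex $\Delta$ is {\em balanced} if its graph has a proper coloring by the set $[d]=\{1,\dots,d\}$. For this case Klee and Novik \cite{KN} introduced the numbers
$$\overline g_i(\Delta)=i\,h_i(\Delta)-(d-i+1)\,h_{i-1}(\Delta),$$
where $h_{-1}=0$, and conjectured the following inequality. Juhnke-Kubitzke and Murai proved it for polytopes \cite[Theorem 1.3]{JM}.

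\begin{theorem}\label{main}
Let $\Delta$ be the boundary of a balanced simplicial $d$-polytope or, more generally, a balanced homology $(d-1)$-sphere over $\FF_2$. Then $\overline g_i(\Delta)\ge0$ for $0\le i\le \frac d2$. Equivalently,
$$\frac{h_0(\Delta)}{\binom d0}\le\frac{h_1(\Delta)}{\binom d1}\le\dots\le\frac{h_{\lfloor d/2\rfloor}(\Delta)}{\binom d{\lfloor d/2\rfloor}}.$$
\end{theorem}

For $T\subseteq[d]$, the {\em rank-selected subcomplex} $\Delta_T$ consists of the faces all of whose colors lie in $T$. We obtain Theorem \ref{main} as a special case of the next statement, which also contains \cite[Theorem 1.4]{JM}.

\begin{theorem}\label{rank}
Let $\Delta$ be as in Theorem \ref{main}, let $T\subseteq[d]$ and put $t=\#T$. Then
\begin{equation}\label{ratio}
\frac{h_k(\Delta_T)}{\binom tk}\le\frac{h_m(\Delta_T)}{\binom tm}\qquad\text{for }0\le k\le m\le t-k.
\end{equation}
In particular,
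\begin{itemize}
\item[(i)] $h_k(\Delta_T)\le h_{t-k}(\Delta_T)$ for $0\le k\le\frac t2$;
\item[(ii)] $h_0(\Delta_T)\le h_1(\Delta_T)\le\dots\le h_{\lfloor (t+1)/2\rfloor}(\Delta_T)$.
\end{itemize}
\end{theorem}

The remaining numerical result of that paper, \cite[Theorem 1.5]{JM}, follows as well.

\begin{theorem}\label{prop}
Let $\Delta$ be as in Theorem \ref{main} and let $2\le i\le\frac d2$. Then $\overline g_{i-1}(\Delta)=0$ implies $\overline g_i(\Delta)=0$.
\end{theorem}

Several proofs of Theorem \ref{main} are known. The one in \cite{JM} applies the Hard Lefschetz theorem to links, transfers the conclusion to $\Delta_T$ by Matlis duality, and ends with an averaging argument of Goff, Klee and Novik \cite{GKN}. Adiprasito \cite{Ad1} carried out the transfer by a partition of unity for stresses, and also treated the equality case. An extension to manifolds appears in \cite{JMNS}. These proofs all take a Lefschetz property as input. For spheres, that property is due to Adiprasito \cite{Ad2} and, by anisotropy in characteristic $2$, to Papadakis and Petrotou \cite{PP}; see also \cite{APP1,KX}.

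The work closest to ours is that of Oba \cite{Ob}. Starting from a differential identity of Karu and Xiao \cite{KX}, he proved a multigraded Lefschetz theorem for spheres in which every facet has $a_j$ vertices of color $j$. He recovers $\overline g_i\ge0$ by merging $2i-1$ colors into one, that is, from the type $(a_j)=(2i-1,1,\dots,1)$. When $d=2i-1$, this type is the ordinary Lefschetz theorem.

Our contribution is the observation that the types $(2,\dots,2,1,\dots,1)$ already suffice, together with a direct proof for these types. The degree map becomes a sum over facets with very simple weights, and the identity that gives injectivity takes three lines. No differential operators, general determinantal formulas, Lefschetz properties of links or inductions on the dimension are needed. The inequalities themselves are not new: up to rescaling the variables, our key Theorem \ref{inj} is a special case of Oba's theorem. The idea of showing that an element is nonzero by squaring it over a rational function field of characteristic $2$ comes from \cite{PP}.

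Section \ref{sect:Basics} sets up the ring attached to a pairing of colors and computes its degree map. Section \ref{sect:Proofs} contains the key identity and derives the three theorems from it.

\section{Stanley--Reisner rings of balanced spheres}\label{sect:Basics}

Throughout, $\Delta$ is a {\em homology $(d-1)$-sphere over $\FF_2$} with vertex set $V$. This means that the link of every face $F$, including the empty face, has the $\FF_2$-homology of a sphere of dimension $d-1-\#F$. We fix a proper coloring $\kappa:V\to[d]$. Every facet has exactly one vertex of each color, and every face with $d-1$ vertices lies in exactly two facets.

The {\em flag $h$-numbers} $h_S$, for $S\subseteq[d]$, are defined by
\begin{equation}\label{flag}
\sum_{S\subseteq[d]}h_S\prod_{c\in S}z_c=\sum_{F\in\Delta}\ \prod_{c\in\kappa(F)}z_c\prod_{c\notin\kappa(F)}(1-z_c).
\end{equation}
Putting $z_c=z$ for $c\in T$ and $z_c=0$ otherwise gives
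\begin{equation}\label{sum}
h_i(\Delta_T)=\sum_{S\subseteq T,\ \#S=i}h_S.
\end{equation}

Let $\KK=\FF_2(s_v:v\in V)$ be the field of rational functions with one indeterminate for each vertex. For $F\subseteq V$ write $x_F=\prod_{v\in F}x_v$ and $s_F=\prod_{v\in F}s_v$. The {\em Stanley--Reisner ring} is
$$\KK[\Delta]=\KK[x_v:v\in V]/(x_F:F\notin\Delta).$$
The next lemma is all that we quote. It combines the Kind--Kleinschmidt criterion for linear systems of parameters with the Cohen--Macaulay and Gorenstein properties of homology spheres \cite[III Lemma 2.4, II Corollary 4.2, II Theorem 5.1]{St}.

\begin{lemma}\label{standard}
Let $\Theta$ be a sequence of $d$ linear forms which, for every facet $\sigma$, stay linearly independent when the variables $x_v$ with $v\notin\sigma$ are set to zero. Then $\Theta$ is a regular sequence on $\KK[\Delta]$, and $A=\KK[\Delta]/(\Theta)$ satisfies Poincar\'e duality: $\dim_\KK A_d=1$, and the multiplication $A_i\times A_{d-i}\to A_d$ is nondegenerate for $0\le i\le d$.
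\end{lemma}

We now choose $\Theta$. Let $0\le k\le\frac d2$ and put $r=d-k$. A {\em $k$-pairing} is an ordered partition $\BB=(B_1,\dots,B_r)$ of $[d]$ whose first $k$ blocks have two elements and whose other blocks have one. Given $\BB$, put $V_j=\kappa^{-1}(B_j)$ and
$$\theta_j=\sum_{v\in V_j}x_v,\qquad\omega_j=\sum_{v\in V_j}s_vx_v\qquad(1\le j\le r).$$
Our {\em parameters} are the $d$ forms $\theta_1,\dots,\theta_r,\omega_1,\dots,\omega_k$, and we set
$$A=\KK[\Delta]/(\theta_1,\dots,\theta_r,\omega_1,\dots,\omega_k).$$
The forms $\omega_{k+1},\dots,\omega_r$ will serve as multipliers. Both $\KK[\Delta]$ and $A$ are $\ZZ^r$-graded by letting $\deg x_v$ be the unit vector $\ee_j$ for $v\in V_j$. We write
$$\bb_m=\ee_1+\dots+\ee_m,\qquad\aaa=\bb_k+\bb_r=(\#B_1,\dots,\#B_r).$$
For $k\le m\le r$, consider the following sum of $2^k$ flag $h$-numbers:
$$H_m(\BB)=\sum_{(c_1,\dots,c_m)\in B_1\times\dots\times B_m}h_{\{c_1,\dots,c_m\}}.$$
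The next lemma is an instance of Stanley's multigraded count \cite{St0}.

\begin{lemma}\label{dim}
The ring $A$ satisfies Poincar\'e duality, $A_d=A_\aaa$, and $\dim_\KK A_{\bb_m}=H_m(\BB)$ for $k\le m\le r$.
\end{lemma}

\begin{proof}
On a facet, the parameters of degree $\ee_j$ restrict to $x_p+x_q$ and $s_px_p+s_qx_q$ if $j\le k$, and to $x_p$ if $j>k$. Here $p,q$ denote the vertices of the facet in $V_j$. Since $s_p\ne s_q$, Lemma \ref{standard} applies.

Sorting monomials by support shows that the $\ZZ^r$-graded Hilbert series of $\KK[\Delta]$ is $\sum_{F\in\Delta}\prod_{c\in\kappa(F)}z_c/(1-z_c)$, with $z_c=y_j$ for $c\in B_j$. The parameters form a regular sequence with $\#B_j$ members of degree $\ee_j$, so passing to $A$ multiplies this series by $\prod_c(1-z_c)$. By \eqref{flag}, the Hilbert series of $A$ is
$$\sum_{S\subseteq[d]}h_S\prod_{j=1}^ry_j^{\#(S\cap B_j)}.$$
The last two claims can be read off from it.
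\end{proof}

For $f\in\KK[\Delta]$ and a facet $\sigma$, let $f(\sigma)\in\KK$ be the value of $f$ at the point with $x_v=1$ for $v\in\sigma$ and $x_v=0$ otherwise. The map $f\mapsto f(\sigma)$ is a $\KK$-algebra homomorphism, and
$$\omega_j(\sigma)=\sum_{v\in\sigma\cap V_j}s_v\ne0.$$
For $f\in\KK[\Delta]_\aaa$ define
$$\Psi(f)=\sum_{\sigma\text{ facet}}w_\sigma f(\sigma),\qquad\text{where}\quad w_\sigma=\frac1{\omega_1(\sigma)\cdots\omega_k(\sigma)}.$$

\begin{lemma}\label{degree}
The map $\Psi$ induces an isomorphism $A_\aaa\to\KK$.
\end{lemma}

\begin{proof}
We have $\dim_\KK A_\aaa=1$, and $\Psi(x_\sigma)=w_\sigma\ne0$ for any facet $\sigma$. So it suffices to show that $\Psi(\lambda\mu)=0$ whenever $\lambda$ is a parameter of degree $\ee_j$ and $\mu$ is a monomial of degree $\aaa-\ee_j$.

If $\lambda=\theta_j$ with $j\le k$, then $\lambda(\sigma)=1+1=0$ for every $\sigma$. For each of the other parameters,
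$$w_\sigma\lambda(\sigma)=\prod_{l\le k,\ l\ne j}\omega_l(\sigma)^{-1},$$
which does not depend on the vertices of $\sigma$ in $V_j$. The monomial $\mu$ has only $\#B_j-1$ factors from $V_j$, so some color $c\in B_j$ does not occur in it. Match each facet with the unique other facet that differs from it only in the vertex of color $c$. Matched facets contribute equal terms to $\Psi(\lambda\mu)$, and these cancel in characteristic $2$.
\end{proof}

\section{Proofs of the main results}\label{sect:Proofs}

All three theorems come from the following statement.

\begin{theorem}\label{inj}
For every $k$-pairing $\BB$ and $k\le m\le r$, the multiplication
$$\times\,\omega_{k+1}\cdots\omega_m:A_{\bb_k}\to A_{\bb_m}$$
is injective. Hence $H_k(\BB)\le H_m(\BB)$.
\end{theorem}

\begin{proof}
Let $F$ range over the faces with exactly one vertex in each of $V_1,\dots,V_r$. The monomials $x_F$ span $A_{\bb_r}$. For every facet $\sigma$, expanding the product gives
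$$\omega_1(\sigma)\cdots\omega_r(\sigma)=\sum_Fs_F\,x_F(\sigma).$$
Therefore, for $u\in\KK[\Delta]_{\bb_k}$,
\begin{equation}\label{key}
\begin{aligned}
\Psi(u^2\omega_{k+1}\cdots\omega_r)
&=\sum_\sigma w_\sigma^2\,u(\sigma)^2\,\omega_1(\sigma)\cdots\omega_r(\sigma)\\
&=\sum_Fs_F\sum_\sigma w_\sigma^2\,u(\sigma)^2\,x_F(\sigma)\\
&=\sum_Fs_F\,\Psi(ux_F)^2.
\end{aligned}
\end{equation}
The first step uses $w_\sigma\omega_1(\sigma)\cdots\omega_k(\sigma)=1$. The last uses that $x_F(\sigma)\in\{0,1\}$ and that squaring is additive.

Suppose that $u\,\omega_{k+1}\cdots\omega_m=0$ in $A$. By Lemma \ref{degree}, the left side of \eqref{key} vanishes. Clearing denominators, we get $\sum_Fs_Fq_F^2=0$, where the polynomials $q_F\in\FF_2[s_v:v\in V]$ are the elements $\Psi(ux_F)$ times a common nonzero factor. In every monomial of $s_Fq_F^2$, the exponent of $s_v$ is odd exactly when $v\in F$. Terms belonging to different faces therefore cannot cancel, and $\Psi(ux_F)=0$ for all $F$.

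By Lemma \ref{degree} again, $u$ annihilates $A_{\bb_r}$. It also annihilates every other multigraded component of total degree $r=d-k$, because $A_d=A_{\bb_k+\bb_r}$. Poincar\'e duality gives $u=0$ in $A$. The inequality now follows from Lemma \ref{dim}.
\end{proof}

\begin{remark}
The map $\Psi$ is a special case of the degree map of Lee \cite{Le} and Brion \cite{Br}, in the form used in \cite{KX}. Equation \eqref{key} is an identity of Parseval--Rayleigh type; see \cite{APP2,AKOPP,AH} for such identities in other and more general settings. We use none of these results. The computation is short here because the determinant attached to a block of two colors is $s_p+s_q$, which is just the value of $\omega_j$ on the facet.
\end{remark}

\begin{remark}
Theorem \ref{inj} takes the place of \cite[Theorem 3.3]{JM}, a singly graded Lefschetz property over $\QQ$ that is the tool behind the numerical results of that paper. We neither use nor reprove that property.
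\end{remark}

It remains to average over the pairings, in the spirit of \cite{GKN}.

\begin{proof}[Proof of Theorem \ref{rank}]
Since $k+m\le t$, we can choose uniformly at random $k$ pairs $B_1,\dots,B_k$ and $m-k$ singletons $B_{k+1},\dots,B_m$, all disjoint and contained in $T$. Append the unused colors of $[d]$ as singletons to get a $k$-pairing $\BB$. The numbers $H_k(\BB)$ and $H_m(\BB)$ depend only on $B_1,\dots,B_m$, and each is a sum of $2^k$ flag $h$-numbers. By symmetry, all $k$-subsets of $T$ are equally likely to occur in $H_k(\BB)$, and all $m$-subsets of $T$ are equally likely to occur in $H_m(\BB)$. By \eqref{sum}, the expected values are
$$2^k\,\frac{h_k(\Delta_T)}{\binom tk}\qquad\text{and}\qquad2^k\,\frac{h_m(\Delta_T)}{\binom tm}.$$
Thus Theorem \ref{inj} gives \eqref{ratio}.

Part (i) is the case $m=t-k$. The case $k=0$ shows that the $h$-numbers of $\Delta_T$ are positive. Part (ii) then follows from the case $m=k+1$, since $\binom tk\le\binom t{k+1}$ when $2k+1\le t$.
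\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\overline g_0(\Delta)=0$. For $i\ge1$,
$$\overline g_i(\Delta)=i\binom di\left(\frac{h_i(\Delta)}{\binom di}-\frac{h_{i-1}(\Delta)}{\binom d{i-1}}\right).$$
Apply \eqref{ratio} with $T=[d]$, $k=i-1$ and $m=i$.
\end{proof}

These proofs show that $\overline g_{k+1}(\Delta)$ is a positive multiple of the average, over all $k$-pairings, of the nonnegative numbers $H_{k+1}(\BB)-H_k(\BB)$. By Theorem \ref{inj}, we obtain the following criterion.

\begin{corollary}\label{equality}
Let $0\le k\le\frac{d-1}2$. Then $\overline g_{k+1}(\Delta)=0$ if and only if $A_{\bb_{k+1}}=\omega_{k+1}A_{\bb_k}$ for every $k$-pairing.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{prop}]
Put $k=i-1\ge1$, so that $\overline g_k(\Delta)=0$. Let $\BB$ be any $k$-pairing. The symbols $A$, $V_j$, $\theta_j$ and $\omega_j$ below refer to $\BB$. Write $B_k=\{c,c'\}$ and consider the $(k-1)$-pairing
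$$\BB'=(B_1,\dots,B_{k-1},B_{k+1},\dots,B_r,\{c\},\{c'\}).$$
Let $\mu$ be a monomial with one factor from each of $V_1,\dots,V_{k-1},V_{k+1}$. By Corollary \ref{equality} for $\BB'$, it lies in the ideal of $\KK[\Delta]$ generated by $\omega_{k+1}$ and the parameters of $\BB'$. By homogeneity, only the parameters of the first $k$ blocks of $\BB'$ are needed, so
$$\mu\in(\theta_1,\dots,\theta_{k-1},\ \omega_1,\dots,\omega_{k-1},\ \theta_{k+1},\ \omega_{k+1}).$$
All these generators except $\omega_{k+1}$ vanish in $A$, and hence $\mu\in\omega_{k+1}A$. Every monomial of degree $\bb_{k+1}$ is a multiple of such a $\mu$. Therefore $A_{\bb_{k+1}}=\omega_{k+1}A_{\bb_k}$, and Corollary \ref{equality} gives $\overline g_{k+1}(\Delta)=0$.
\end{proof}

\begin{thebibliography}{AKOPP}

\bibitem[Ad1]{Ad1}
K. Adiprasito, Toric chordality, J. Math. Pures Appl. 108 (2017), 783--807.

\bibitem[Ad2]{Ad2}
K. Adiprasito, Combinatorial Lefschetz theorems beyond positivity, arXiv:1812.10454.

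\bibitem[AH]{AH}
K. Adiprasito and J. Hakavuori, Of links and rings, arXiv:2612.37506.

\bibitem[AKOPP]{AKOPP}
K. Adiprasito, E. Katz, R. Oba, S. A. Papadakis and V. Petrotou, Frobenius identities for the volume map on Cohen--Macaulay rings, arXiv:2605.02479.

\bibitem[APP1]{APP1}
K. Adiprasito, S. A. Papadakis and V. Petrotou, Anisotropy, biased pairings, and the Lefschetz property for pseudomanifolds and cycles, arXiv:2101.07245.

\bibitem[APP2]{APP2}
K. Adiprasito, S. A. Papadakis and V. Petrotou, Lattice polytopes and semigroup algebras: Generic Lefschetz properties and Parseval--Rayleigh identities, arXiv:2509.14152.

\bibitem[Br]{Br}
M. Brion, The structure of the polytope algebra, Tohoku Math. J. 49 (1997), 1--32.

\bibitem[GKN]{GKN}
M. Goff, S. Klee and I. Novik, Balanced complexes and complexes without large missing faces, Ark. Mat. 49 (2011), 335--350.

\bibitem[JM]{JM}
M. Juhnke-Kubitzke and S. Murai, Balanced generalized lower bound inequality for simplicial polytopes, Selecta Math. (N.S.) 24 (2018), 1677--1689; arXiv:1503.06430.

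\bibitem[JMNS]{JMNS}
M. Juhnke-Kubitzke, S. Murai, I. Novik and C. Sawaske, A generalized lower bound theorem for balanced manifolds, Math. Z. 289 (2018), 921--942.

\bibitem[KX]{KX}
K. Karu and E. Xiao, On the anisotropy theorem of Papadakis and Petrotou, Algebr. Comb. 6 (2023), 1313--1330.

\bibitem[KN]{KN}
S. Klee and I. Novik, Lower bound theorems and a generalized lower bound conjecture for balanced simplicial complexes, Mathematika 62 (2016), 441--477.

\bibitem[Le]{Le}
C. W. Lee, P.L.-spheres, convex polytopes, and stress, Discrete Comput. Geom. 15 (1996), 389--421.

\bibitem[MW]{MW}
P. McMullen and D. W. Walkup, A generalized lower-bound conjecture for simplicial polytopes, Mathematika 18 (1971), 264--273.

\bibitem[Ob]{Ob}
R. Oba, Multigraded strong Lefschetz property for balanced simplicial complexes, Algebr. Comb. 8 (2025), 775--794.

\bibitem[PP]{PP}
S. A. Papadakis and V. Petrotou, The characteristic 2 anisotropicity of simplicial spheres, arXiv:2012.09815.

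\bibitem[St1]{St0}
R. P. Stanley, Balanced Cohen--Macaulay complexes, Trans. Amer. Math. Soc. 249 (1979), 139--157.

\bibitem[St2]{St1}
R. P. Stanley, The number of faces of a simplicial convex polytope, Adv. Math. 35 (1980), 236--238.

\bibitem[St3]{St}
R. P. Stanley, Combinatorics and Commutative Algebra, second edition, Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
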